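# A short proof that the loop bracket is the homotopy lifting bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkov and Witherspoon proved that the Schwede–Hermann loop bracket on the extension algebra of the unit of an exact monoidal category agrees, up to sign, with the bracket defined by homotopy liftings. They deduced that it is a Gerstenhaber bracket when the unit has a projective power flat resolution. We give elementary proofs of both results from the comparison theorem for projective resolutions. The main idea is to evaluate the loop one edge at a time. Two edges contribute zero, and the other two contribute the two terms of the bracket.

## 1. Introduction

**Previous results.** Retakh [R] and Neeman–Retakh [NR] identified the fundamental group of the category of $N$-extensions with $\operatorname{Ext}^{N-1}$. Schwede [S] made this explicit for modules and identified Gerstenhaber's bracket [G] with a loop of four extensions. Hermann [H] defined the loop in suitable exact monoidal categories, and asked whether it gives a Gerstenhaber algebra [H, Question 5.2.15].

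Volkov and Witherspoon [VW] answered yes when the unit has a projective resolution $P$ that is *power flat*, meaning that every $P^{\otimes r}$ is again a resolution. Their main theorem [VW, Theorem 5.3] identifies the loop with Volkov's homotopy lifting bracket [V]. I know of no other proof in this generality. Related structures on derived endomorphisms of the unit are constructed in [LV], and loop brackets with coefficients are studied in [FK].

The proof in [VW] has four ingredients:

1. a change to a special diagonal, justified by an independence theorem;
2. a correcting chain map, which shortens the loop to two edges;
3. Hermann's construction of the Retakh isomorphism, with a proof that every exact category is "factorizing";
4. for the Gerstenhaber identities, the theory of $A_\infty$-coderivations of [NVW].

**What is new.** The proofs below need none of these. We define an additive invariant of paths, the *holonomy*, and compute it on the loop from one identity, used twice (§3). The normalization in the definition of a homotopy lifting turns out to be exactly the condition for two homotopies to glue along a Yoneda splice. In §4 we check that holonomy is inverse to Schwede's map, which completes the proof of the main theorem. In §5 we verify the Gerstenhaber identities directly.

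The hypotheses are also weaker. The main theorem needs only a diagonal, and the Gerstenhaber identities need only $P^{\otimes2}$ and $P^{\otimes3}$. It was suggested without proof in [VW, §4] that a few tensor powers suffice.

Some ideas are borrowed. Reading a cocycle off a homotopy between parallel arrows, and the outline of §4, go back to [S] (see also [H] and [VW, §3]). The maps $a$ and $\chi_f$ in §5 are low-order terms of the $A_\infty$-structures in [NVW, LV]. No result of these papers is assumed.

## 2. Definitions and statements

We use the sign conventions of [VW]. Let $\mathcal C$ be an exact category with a biadditive monoidal product $\otimes$ and unit $\mathbf 1$. The product need not be exact. We suppress associativity and unit isomorphisms, and work in a universe in which $\mathcal C$ is small.

A map $x$ of degree $|x|$ between complexes lowers the index by $|x|$. Put $\partial x=dx-(-1)^{|x|}xd$. Then $\partial$ is a graded derivation for composition and for $\otimes$, and
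$$(x\otimes y)(x'\otimes y')=(-1)^{|y||x'|}xx'\otimes yy'.$$
We call $x$ a *cycle* if $\partial x=0$, and write $x\sim y$ if $x-y$ is a boundary.

All resolutions $\mu_X:X\to\mathbf 1$ are resolutions of $\mathbf 1$. Fix a projective one, $\mu:P\to\mathbf 1$. *Cochains* and *cocycles* are those of $\operatorname{Hom}(P,\mathbf 1)$, which computes $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$. The letters $f,g,h$ denote cocycles of degrees $m,n,k$.

**Lemma 1** (comparison theorem). *For every resolution $X$, composition with $\mu_X$ is a surjective quasi-isomorphism $\operatorname{Hom}(P,X)\to\operatorname{Hom}(P,\mathbf 1)$.*

*Proof.* Each $\operatorname{Hom}(P_i,-)$ takes $\cdots\to X_0\to\mathbf 1\to0$ to an exact sequence. This gives surjectivity. It also lets us solve $\partial s=z$, $\mu_Xs=0$ on $P_0,P_1,\dots$ successively, for any cycle $z$ with $\mu_Xz=0$. So the kernel is acyclic. ∎

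A *lift* to $X$ is a degree $0$ cycle $u:P\to X$ with $\mu_Xu=\mu$. By Lemma 1, **lifts exist and are unique up to boundaries, and cycles $P\to X$ of negative degree are boundaries.**

### The algebraic bracket

Fix a *diagonal*, that is, a degree $0$ cycle $\Delta:P\to P\otimes P$ with $(\mu\otimes\mu)\Delta=\mu$. One exists if $P\otimes P$ is a resolution. The maps $\alpha=(\mu\otimes1)\Delta$ and $\beta=(1\otimes\mu)\Delta$ are lifts to $P$, so $\alpha\sim1\sim\beta$.

Write $\bar f=f\otimes1-1\otimes f$. A *weak lifting* of $f$ is a map $\psi_f:P\to P$ of degree $m-1$ with
$$\partial\psi_f=\bar f\Delta .$$
One exists because $\mu\bar f\Delta=f(\beta-\alpha)\sim0$. For cocycles equipped with weak liftings, put
$$[f,g]=f\psi_g-\langle f,g\rangle\,g\psi_f,\qquad \langle f,g\rangle=(-1)^{(m-1)(n-1)}.$$
Fix a weak lifting $\psi_\mu$ of $\mu$. It has degree $-1$, so it is unique up to a boundary. A weak lifting $\psi_f$ is a *homotopy lifting* if
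$$[\mu,f]=\mu\psi_f+(-1)^mf\psi_\mu\sim0. \tag{1}$$
This is the definition in [VW, §4].

### The loop

For $N\ge1$, an *$N$-extension* is a resolution $X$ with $X_N=\mathbf 1$ and $X_i=0$ for $i>N$. Let $\pi=\pi_X:X\to\mathbf 1$ be the projection onto the top term, a cycle of degree $N$. Let $\kappa:\mathbf 1\to X$ be the inclusion of that term. The $N$-extensions form a category $\mathcal E^N$, whose morphisms are the degree $0$ cycles commuting with the augmentations and with $\pi$.

The class of $X$ is represented by $\pi u$ for any lift $u$. For every cochain $b$,
$$\pi\,\partial(\kappa b)=(-1)^N\partial b. \tag{2}$$
Hence every cocycle representing $X$ equals $\pi u$ for some lift $u$.

Let $E\in\mathcal E^m$ and $F\in\mathcal E^n$, and put $\epsilon=(-1)^{mn}$. The Yoneda splice $E\#F$ is
$$E_m\to\cdots\to E_0\xrightarrow{\,d\mu_E\,}F_{n-1}\to\cdots\to F_0 .$$
It has a degree $n$ cycle to $E$, equal to $(-1)^{nj}$ on $E_j$. It also has a degree $0$ cycle to $F$, equal to $1$ on $F_0,\dots,F_{n-1}$ and to $\mu_E$ on $E_0$. Composing with these identifies maps into $E\#F$ with pairs $(x,y)$ of maps into $E$ and $F$ satisfying the *gluing condition* $\mu_Ex=\pi_Fy$. In this notation
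$$\partial(x,y)=\big((-1)^n\partial x,\ \partial y\big),\qquad \pi(x,y)=\epsilon\,\pi_Ex. \tag{3}$$

Write $\epsilon X$ for $X$ with its augmentation multiplied by $\epsilon$. If $E\otimes F$ and $F\otimes E$ are extensions, there are morphisms
$$\begin{aligned}
\lambda_{E,F}&=(1\otimes\pi_F,\ \mu_E\otimes1):\ E\otimes F\to E\#F,\\
\rho_{F,E}&=\epsilon\,(\pi_F\otimes1,\ 1\otimes\mu_E):\ \epsilon\,F\otimes E\to E\#F .
\end{aligned}$$
Interchanging $E$ and $F$ in these formulas gives two more. Together they form the closed zigzag
$$\epsilon\,F\otimes E\xrightarrow{\lambda_{F,E}}\epsilon\,F\#E\xleftarrow{\rho_{E,F}}E\otimes F\xrightarrow{\lambda_{E,F}}E\#F\xleftarrow{\rho_{F,E}}\epsilon\,F\otimes E .$$
Call this loop $\Omega(E,F)=\rho_{F,E}^{-1}\lambda_{E,F}\rho_{E,F}^{-1}\lambda_{F,E}$. Here we regard the fundamental groupoid of a category as its localization at all morphisms [Q, §1].

Let $S$ and $\gamma$ be Schwede's and Hermann's maps $\operatorname{Ext}^{N-1}\to\pi_1\mathcal E^N$. Their definitions are recalled in §4. The map $S$ is called $\mu$ in [VW].

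**Theorem A** (the main theorem of [VW]). *Let $P$ be a projective resolution of $\mathbf 1$ with any diagonal. For $N\ge2$, the maps $S$ and $\gamma$ are isomorphisms and $\gamma=S\circ(-1)^{N-1}$.*

*Let $m,n\ge1$, and let $E\in\mathcal E^m$, $F\in\mathcal E^n$ satisfy $E\otimes F,\,F\otimes E\in\mathcal E^{m+n}$. Let $f,g$ be any cocycles representing $E,F$, with any homotopy liftings. Then $(-1)^m[g,f]$ represents $S^{-1}\big(\Omega(E,F)\big)$.*

Put $f\smile g=(-1)^{mn}(f\otimes g)\Delta$. This represents the Yoneda splice, as will be seen in §3.

**Theorem B.** *Suppose that $P^{\otimes2}$ and $P^{\otimes3}$ are resolutions. Homotopy liftings exist, and their bracket induces a bilinear operation on $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$ independent of all choices. With $\smile$ it forms a Gerstenhaber algebra. That is, $\smile$ is associative and graded commutative, the bracket is a graded Lie bracket of degree $-1$, and in cohomology*
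$$[h\smile g,f]=[h,f]\smile g+(-1)^{k(m-1)}\,h\smile[g,f].$$

Thus the loop bracket $\gamma^{-1}\Omega(E,F)=(-1)^{n-1}[g,f]$ is a Gerstenhaber bracket up to the displayed sign. This is the answer to Hermann's question given in [VW].

## 3. The holonomy of the loop

Consider a closed zigzag in $\mathcal E^N$, and choose a lift at each vertex. For an edge $j:X\to Y$ with lifts $u$ and $v$, solve
$$\partial s=v-ju .$$
Give the edge the *weight* $\pi s$, an $(N-1)$-cochain modulo coboundaries. The weight is well defined because $s$ has degree $-1$ and is therefore unique up to a boundary. The **holonomy** $\omega$ of the zigzag is the sum of the weights, with a minus sign for each edge traversed backwards. It has three properties.

- It is a cocycle, because the terms $\partial(\pi s)=(-1)^N(\pi v-\pi u)$ telescope.
- It is independent of the lifts. Adding $\partial t$ to the lift at a vertex adds $\pi t$ to the step arriving there and subtracts $\pi t$ from the step leaving.
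- It depends only on the homotopy class of the loop. Indeed, fix one lift for each object. If $s,s'$ serve for composable edges $j,j'$, then $s'+j's$ serves for $j'j$. So the weight is a functor to an abelian group, and it factors through the fundamental groupoid.

We obtain homomorphisms $\omega:\pi_1(\mathcal E^N,X)\to\operatorname{Ext}^{N-1}$, compatible with change of base point along any path. For parallel arrows $j,j':X\to Y$ and a lift $u$ to $X$, the definition gives
$$\omega(j^{-1}j')=[\pi s]\quad\text{whenever}\quad\partial s=(j-j')u. \tag{4}$$

**Proposition 2.** *In the situation of Theorem A, $(-1)^m[g,f]$ represents $\omega\big(\Omega(E,F)\big)$.*

*Proof.* Choose lifts $\hat f$ to $E$ and $\hat g$ to $F$ with $\pi\hat f=f$ and $\pi\hat g=g$. By the surjectivity in Lemma 1, we can add boundaries to $\psi_f$ and $\psi_g$ so that $[\mu,f]=[\mu,g]=0$ exactly. This changes $[g,f]$ by a coboundary.

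At the two tensor products take the lifts
$$u=(\hat f\otimes\hat g)\Delta,\qquad u'=\epsilon\,(\hat g\otimes\hat f)\Delta .$$
At the two splices take $\lambda_{E,F}u$ and $\lambda_{F,E}u'$. Both $\lambda$-edges then have weight zero. By definition,
$$\begin{aligned}
\rho_{F,E}\,u'&=\big(\hat f(g\otimes1)\Delta,\ \hat g(1\otimes\mu)\Delta\big),\\
\lambda_{E,F}\,u&=\big(\hat f(1\otimes g)\Delta,\ \hat g(\mu\otimes1)\Delta\big).
\end{aligned}$$
Subtracting and using (3),
$$\rho_{F,E}\,u'-\lambda_{E,F}\,u=\big(\hat f\,\partial\psi_g,\ -\hat g\,\partial\psi_\mu\big)=\partial\big((-1)^n\hat f\psi_g,\ -\hat g\psi_\mu\big). \tag{5}$$
The gluing condition for the last pair is $(-1)^n\mu\psi_g=-g\psi_\mu$, which is exactly $[\mu,g]=0$. So by (3), the backward edge $\rho_{F,E}$ contributes $\epsilon(-1)^nf\psi_g$.

Now interchange $E$ and $F$ in (5) and multiply by $\epsilon$. The left side becomes $\rho_{E,F}u-\lambda_{F,E}u'$, so the backward edge $\rho_{E,F}$ contributes $(-1)^mg\psi_f$. The total is
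$$(-1)^mg\psi_f+(-1)^{mn+n}f\psi_g=(-1)^m[g,f].\qquad∎$$

The same formulas give $\pi\lambda_{E,F}u=f\smile g$, so $f\smile g$ represents $E\#F$. This does not use exactness of $E\otimes F$.

## 4. Holonomy inverts the Retakh isomorphism

Let $N\ge2$.

**Schwede's map.** For an $N$-cocycle $c$, let $K$ be the usual pushout extension
$$\mathbf 1\to\mathbf 1\sqcup_{P_N}P_{N-1}\to P_{N-2}\to\cdots\to P_0,$$
and let $\Phi:P\to K$ be the canonical lift. By the pushout property, $j\mapsto j\Phi$ is a bijection from morphisms $K\to X$ to lifts $u:P\to X$ with $\pi u=c$. For an $(N-1)$-cocycle $z$, the loop $S(z)$ is the endomorphism of $K$ defined by
$$S(z)\Phi=\Phi-\partial(\kappa z).$$
It is transported to other base points along morphisms $K\to X$.

**Proposition 3.** *The map $\omega$ is an isomorphism with inverse $S$.*

*Proof.* Formula (4) gives $\omega(S(z))=[z]$. It remains to prove that $\omega$ is injective on $\pi_1(\mathcal E^N,K)$.

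*Claim: if $j,j':K\to X$ and $\omega(j^{-1}j')=0$, then $j=j'$ in the fundamental groupoid.*

By (4) and (2), we have $(j-j')\Phi=\partial s$ with $\pi s=0$. The only nonzero components of $s$ are then $s_i:P_i=K_i\to X_{i+1}$ for $0\le i\le N-2$. So we may regard $s$ as a map on $K$, and $j-j'=\partial s$ by the pushout property.

Let $C$ be the direct sum, over these $i$, of the complexes $K_i\xrightarrow{1}K_i$ in degrees $i+1,i$. Then $\partial s=yx$, where the chain map $x:K\to C$ has components $(d,1)$ and the chain map $y:C\to X$ has components $(s_i,ds_i)$.

The complex $X\oplus C$ is an $N$-extension. The morphisms $(1,0)$ and $(1,y)$ from $X\oplus C$ to $X$ are both left inverse to the inclusion of $X$, so they agree in the groupoid. Composing them with $\binom{j'}{x}:K\to X\oplus C$ proves the claim.

By (2), every object in the component of $K$ receives a morphism from $K$. Inserting such morphisms at the vertices writes any loop at $K$ as a product of loops $j^{-1}j'$ with $j,j':K\to X$. If $z$ represents $\omega(j^{-1}j')$, the claim applied to $jS(z)$ and $j'$ gives $j^{-1}j'=S(z)$. So every loop is represented by an endomorphism of $K$. By the claim, it is trivial if its holonomy vanishes. ∎

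**Hermann's map.** For an $(N-1)$-extension $G$, let $G'$ be the $N$-extension
$$G_{N-1}\to\cdots\to G_0\xrightarrow{\binom{\mu_G}{-\mu_G}}\mathbf 1\oplus\mathbf 1$$
with augmentation $(1,1)$. The trivial extension $\mathbf 1\xrightarrow{1}\mathbf 1\to0\to\cdots\to\mathbf 1$ has two morphisms $j,j'$ to $G'$. They agree in positive degrees and are the first and second inclusions in degree $0$. Hermann sets $\gamma(G)=j^{-1}j'$.

Let $v$ be a lift to $G$, and put $s_i=(-1)^iv_i:P_i\to G'_{i+1}$. Then $\partial s=(j-j')\mu$, where $\mu$ is viewed as a lift to the trivial extension. By (4),
$$\omega(\gamma(G))=(-1)^{N-1}[G].$$

At another base point $X$, Hermann takes the Baer sum of this loop with $X$. The holonomy is unchanged: a pair of lifts induces a lift to the Baer sum, and $(s,0)$ induces a homotopy with the same top component $\pi s$. Hence $\gamma=S\circ(-1)^{N-1}$.

With Propositions 2 and 3, **this proves Theorem A.** ∎

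## 5. The Gerstenhaber identities

We now prove Theorem B. The method in each step is to prove an exact identity for weak liftings, and then set one argument equal to $\mu$ to deal with condition (1).

In this section $x_i$ means $x$ applied to the $i$-th tensor factor, and $[x,y]_c=xy-(-1)^{|x||y|}yx$. On any $P^{\otimes r}$ put $\bar f=f_1-f_2+f_3-\cdots$. For arbitrary cochains, the Koszul rule gives $f_ig_j=(-1)^{mn}g_{j-1}f_i$ when $i<j$. Therefore
$$(-1)^n\bar f\bar g=\langle f,g\rangle(-1)^m\bar g\bar f,\qquad \bar\mu\bar\mu=0. \tag{6}$$

### The bracket is well defined

These facts are due to Volkov [V] for bimodules. By (6), $[f,g]$ is a cocycle. Adding a cycle $z$ to $\psi_f$ adds $\mu z$ to $[\mu,f]$. So by Lemma 1, homotopy liftings exist and are unique up to boundaries. The map $\psi_\mu$ is one, since $[\mu,\mu]$ has degree $-1$.

If $f=\partial b$, take $\psi_f=\bar b\Delta$. Then (6) gives $[f,g]=\partial(b\psi_g)$, and the case $g=\mu$ shows that $\psi_f$ is a homotopy lifting. Since homotopy liftings can be added, the bracket induces a bilinear operation on cohomology. By definition $[f,g]=-\langle f,g\rangle[g,f]$.

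Let $(P',\Delta')$ be another choice and $v:P'\to P$ a lift. Write $\Delta v-(v\otimes v)\Delta'=\partial t$. Then $z_f=\psi_fv-v\psi_{fv}-(-1)^m\bar ft$ is a cycle, and (6) gives
$$[f,g]v-[fv,gv]=fz_g-\langle f,g\rangle\,gz_f .$$
We have $z_\mu\sim0$ for degree reasons. Setting $f=\mu$ gives $\mu z_g\sim0$, so $z_g\sim0$ for every $g$. Hence $[f,g]v\sim[fv,gv]$.

### The product and the Leibniz rule

Write $h=\mu y$ with $y:P\to P$ a cycle. By Lemma 1, $h_1\Delta\sim y\sim h_2\Delta$. Composing with $g$ gives
$$h\smile g\ \sim\ gy\ \sim\ (-1)^{kn}g\smile h .$$
So $\smile$ is graded commutative. It is associative because it corresponds to reversed composition of cycles $P\to P$.

Since $P\otimes P$ is a resolution and $\alpha\sim1\sim\beta$, there are maps $l,r:P\to P\otimes P$ with
$$\partial l=y_1\Delta-\Delta y,\qquad\partial r=y_2\Delta-\Delta y .$$
Put
$$\psi_{gy}=\psi_gy+(-1)^n(g_1l-g_2r),\qquad D_f=f_2l-f_1r-(-1)^m[\psi_f,y]_c .$$
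The first is a weak lifting of $gy$, because $g_1\partial l-g_2\partial r=\overline{gy}\,\Delta-\bar g\Delta y$. The second is a cycle, because $f_2\partial l-f_1\partial r=[\bar f\Delta,y]_c$. Replacing $l$ by $l-\Delta D_\mu$ replaces $D_\mu$ by $(1-\beta)D_\mu$, so we may assume $D_\mu\sim0$.

Using $fg_1=(-1)^{mn}gf_2$ and $fg_2=(-1)^{mn}gf_1$, we get
$$[f,gy]=[f,g]\,y+(-1)^{(m-1)n}\,gD_f .$$
Setting $f=\mu$ shows that $\psi_{gy}$ is a homotopy lifting. Setting $g=\mu$ shows that $\mu D_f\sim[f,h]$. So in cohomology
$$[f,h\smile g]=h\smile[f,g]+(-1)^{(m-1)n}[f,h]\smile g .$$
By antisymmetry, this is the rule stated in Theorem B.

### The Jacobi identity

For $w:P\to P$ put $L(w)=(w_1+w_2)\Delta-\Delta w$. The operator $L$ commutes with $\partial$. The Koszul rule gives
$$\bar f\Delta_1=(\bar f\Delta)_1+\Delta f_2,\qquad \bar f\Delta_2=\Delta f_1-(\bar f\Delta)_2,\qquad \bar f(w_1+w_2)=\overline{fw}+(-1)^{m|w|}w\bar f .$$
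Since $P^{\otimes3}$ is a resolution, $(\Delta_1-\Delta_2)\Delta=\partial a$ for some $a:P\to P^{\otimes3}$. Thus
$$\bar f\,\partial a=L(\bar f\Delta),\qquad \bar fL(w)=\overline{fw}\,\Delta-[\bar f\Delta,w]_c . \tag{7}$$

**Step 1.** *For each homotopy lifting $\psi_f$ there is a map $\chi_f:P\to P\otimes P$ with*
$$\partial\chi_f=L(\psi_f)-(-1)^m\bar fa .$$

The right side is a cycle by (7). By Lemma 1, it suffices to show that $\mu\otimes\mu$ takes it to a coboundary. Put
$$e=\alpha+\beta-1,\qquad \nu=1\otimes\mu\otimes\mu-\mu\otimes1\otimes\mu+\mu\otimes\mu\otimes1 .$$
Then
$$\partial(\nu a)=(\beta^2-\alpha\beta+\alpha)-(\beta-\beta\alpha+\alpha^2)=(\beta-\alpha)e=-\partial(\psi_\mu e).$$
So $\nu a+\psi_\mu e$ is a cycle of degree $-1$, and hence a boundary. Therefore
$$(\mu\otimes\mu)\big(L(\psi_f)-(-1)^m\bar fa\big)=\mu\psi_fe-(-1)^mf\nu a\sim[\mu,f]\,e\sim0 .$$

**Step 2.** *A weak lifting of $[f,g]$ is*
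$$\psi_{[f,g]}=[\psi_f,\psi_g]_c+(-1)^m\bar f\chi_g-\langle f,g\rangle(-1)^n\bar g\chi_f . \tag{8}$$

Indeed, (7) gives
$$\partial\big((-1)^m\bar f\chi_g\big)=\overline{f\psi_g}\,\Delta-[\partial\psi_f,\psi_g]_c-(-1)^n\bar f\bar ga . \tag{9}$$
Subtract $\langle f,g\rangle$ times the same equation with $f$ and $g$ interchanged. The terms containing $a$ cancel by (6). The right side becomes $\overline{[f,g]}\,\Delta-\partial[\psi_f,\psi_g]_c$, as required.

**Step 3.** *With the weak liftings (8), the Jacobi identity holds exactly:*
$$\langle f,h\rangle[f,[g,h]]+\langle g,f\rangle[g,[h,f]]+\langle h,g\rangle[h,[f,g]]=0 . \tag{10}$$

Put
$$T(f,g,h)=\langle f,h\rangle f\psi_g\psi_h+\langle f,g\rangle\langle g,h\rangle\,h\psi_g\psi_f-(-1)^k\langle f,h\rangle\langle g,h\rangle\,f\bar h\chi_g .$$
The first summand of (10) expands into six terms. Applying (6) to the term containing $\chi_h$ shows that they add up to $T(f,g,h)-T(g,h,f)$. So the cyclic sum vanishes.

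**Step 4.** *The maps (8) are homotopy liftings.*

First consider $\psi_{[\mu,f]}=[\psi_\mu,\psi_f]_c+\bar\mu\chi_f+\bar f\chi_\mu$. Since $\mu\psi_\mu=0$, $\mu\bar\mu=0$ and $\mu\bar f=-f\bar\mu$, we have
$$[\mu,[\mu,f]]=\mu\psi_{[\mu,f]}-(-1)^m[\mu,f]\psi_\mu=-f\,(\bar\mu\chi_\mu+\psi_\mu^2).$$
By (9) with $f=g=\mu$, the expression in parentheses is a cycle. It has degree $-2$, so it is a boundary. Thus $\psi_{[\mu,f]}$ is a homotopy lifting of the coboundary $[\mu,f]$.

As the bracket is well defined on cohomology, $[g,[\mu,f]]\sim0$. Likewise $[f,[g,\mu]]\sim0$. Now (10), applied to $(\mu,f,g)$, gives $[\mu,[f,g]]\sim0$. This is condition (1) for $\psi_{[f,g]}$.

Hence (10) is the Jacobi identity in cohomology.

The two extra axioms sometimes imposed when $2$ or $3$ is not invertible also hold. For odd $m$, $[f,f]=0$ by definition. For even $m$, (8) and (6) give $[f,[f,f]]=2f\bar f\chi_f=0$. **This proves Theorem B.** ∎
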